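\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\bC{{\mathbb C}} \def\bF{{\mathbb F}} \def\bP{{\mathbb P}}
\def\cC{{\mathcal C}} \def\cD{{\mathcal D}} \def\cE{{\mathcal E}}
\def\cK{{\mathcal K}} \def\cN{{\mathcal N}} \def\cO{{\mathcal O}}
\def\cV{{\mathcal V}} \def\cX{{\mathcal X}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}

\title[Canonical degree on surfaces with small $c_1^2$]{On the canonical degree of curves on surfaces of general type with small $c_1^2$}
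\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A conjecture of Vojta predicts that a curve of geometric genus $g$ on a surface of general type has canonical degree at most $(4+\varepsilon)(g-1)+O(1)$. We prove it, with $\varepsilon=0$, for very general Horikawa surfaces with even $c_1^2$, for very general quintics, and for all very general complete intersection surfaces of general type. On these surfaces $K\cdot C\leq 4(g-1)$ holds for every curve outside an explicit finite list, and in several families equality occurs. On the very general quintic, the constant of algebraic hyperbolicity $1/5$ of Coskun and Riedl becomes $1/2$, which is the value required by the conjecture.
\end{abstract}

\maketitle

\section{Introduction}

We are concerned with two conjectures about a smooth complex projective surface $X$ of general type. The first one is qualitative.

\begin{conjecture}[Green--Griffiths \cite{GG}, Lang \cite{Lang}]\label{GGL}
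The surface $X$ contains finitely many rational and elliptic curves, and every entire curve $\bC\to X$ lies in one of them.
\end{conjecture}

The second one says how the genus of a curve should grow with its canonical degree. Here and below, curves are reduced and irreducible, and $g$ denotes the geometric genus.

\begin{conjecture}[Vojta, see \cite{ACG}, \cite{CRo}]\label{Vojta}
For every $\varepsilon>0$ there is a constant $b$ such that every curve $C\subset X$ satisfies
\[
K_X\cdot C\leq(4+\varepsilon)(g-1)+b.
\]
\end{conjecture}

The coefficient $4$ cannot be lowered, because of the Shimura curves on compact quotients of the bidisc \cite{ACG}.

For a long time, progress on both conjectures depended on the Chern numbers of $X$. When $c_1^2>c_2$, Bogomolov \cite{Bog} proved the algebraic part of Conjecture~\ref{GGL} and McQuillan \cite{McQ} the analytic part. Under the same hypothesis Miyaoka \cite{Mi} bounded $K_X\cdot C$ by a linear function of $g$ whose coefficients depend on $c_1^2$ and $c_2$. For smooth curves he obtained an asymptotic coefficient $3$ with no such hypothesis.

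Conjecture~\ref{GGL} has now been proved for all surfaces by Guo, Hou and Xie \cite{GHX}, who use a geometric inequality from the work of OpenAI on Vojta's height conjecture \cite{OAI}. As far as we know, these results do not give the coefficient of Conjecture~\ref{Vojta}, which remains open.

The surfaces farthest from the range $c_1^2>c_2$ are the Horikawa surfaces, those on the Noether line. Roulleau and Rousseau \cite{RR} proposed them as a test case for questions of hyperbolicity. They showed that the very general double plane branched in degree $10$ is algebraically hyperbolic, and that the very general members of infinitely many other families contain no rational curve. Rational and elliptic curves on very general Horikawa surfaces were studied further by Aravena, Negrete and Yeong \cite{ANY}.

The best known Horikawa surface is the quintic in $\bP^3$. For a very general surface of degree $d$, the method of Clemens and Ein \cite{Cl}, \cite{Ein} gives $2g-2\geq(d-5)\deg C$. This implies Conjecture~\ref{Vojta} for $d\geq6$. For $d=5$, Xu \cite{Xu} excluded curves of genus at most $2$, and Coskun and Riedl \cite{CRi} proved $2g-2\geq\frac15\deg C$. Their inequality reads $K_X\cdot C\leq10(g-1)$.

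In this paper we reach the conjectured coefficient. Let $\bF_N$ be a Hirzebruch surface, $F$ a fibre of its ruling and $T$ a section with $T^2=N$. For $N>0$ let $\Delta\sim T-NF$ be the negative section. We consider the following families:
\begin{enumerate}
\item quintic surfaces in $\bP^3$;
\item double covers of $\bP^2$ branched along a curve of degree $10$;
\item double covers of $\bP^2$ branched along a curve of degree $8$;
\item double covers of $\bF_N$ branched along a smooth curve in $|6T+2aF|$, where $a\geq0$ or $2a=-N$, and where $2N+a\geq4$ or $(N,a)=(0,3)$.
\end{enumerate}
By Horikawa's classification \cite{Hor}, a general member of any component of the moduli space of Horikawa surfaces with even $c_1^2$ belongs to (2), (3) or (4). In case (4) the ruling induces a pencil of curves of genus $2$. There are two such pencils when $(N,a)=(0,3)$.

\begin{thm}\label{main}
Let $X$ be a very general member of one of the families $(1)$--$(4)$. Every curve $C\subset X$ satisfies
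\begin{equation}\label{eq:main}
K_X\cdot C\leq4(g-1),
\end{equation}
apart from the following finitely many curves:
\begin{itemize}
\item in case $(3)$, the $1320$ elliptic curves lying over the bitangents of the branch curve;
\item in case $(4)$, the singular fibres of the genus $2$ pencils and the curves lying over $\Delta$.
\end{itemize}
In particular Conjecture~\ref{Vojta} holds for $X$, with $\varepsilon=0$.
\end{thm}

``Very general'' means that the defining equations avoid a countable union of proper closed subsets. Equality in \eqref{eq:main} occurs in the families (2) and (3), and in (4) for $(N,a)=(0,4)$. The proof for quintics also covers the other classical surfaces.

\begin{thm}\label{ci}
On a very general complete intersection surface of general type, every curve satisfies \eqref{eq:main}.
\end{thm}

What is new in Theorem~\ref{ci} is the case $K_X=\cO(1)$, that is, the types $(5)$, $(4,2)$, $(3,3)$, $(3,2,2)$ and $(2,2,2,2)$. In Theorem~\ref{main}, case (2) is essentially contained in \cite{RR}, where it is derived from the logarithmic inequality of Chen \cite{Chen}.

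We follow Clemens, Ein and Voisin \cite{Cl}, \cite{Ein}, \cite{Vo} in deforming the curve together with the surface. This bounds the degree of its normal bundle from below. As in \cite{Vo}, \cite{ClR} and \cite{CRi}, a very negative normal bundle attaches a line to each point of the curve. Two arguments then handle these lines. For complete intersections, we compare the normal bundle and the equations of $X$ along the Harder--Narasimhan filtration of the family of lines. For double covers, we move one branch point of the line at a time, in the manner of a Schiffer variation. The cost of this deformation is halved because the branch divisor becomes a double on the cover.

The method needs the surface to be very general. We do not prove Conjecture~\ref{Vojta} for special members of these families, nor for Horikawa surfaces with odd $c_1^2$ other than quintics.

Section~2 contains the deformation arguments. Theorems~\ref{main} and~\ref{ci} are proved in Section~3, without using \cite{GHX} or \cite{OAI}. Section~4 draws the consequences for entire curves, and Section~5 exhibits curves for which \eqref{eq:main} is an equality.

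\section{Deformation set-up}

From now on we use the same letter $C$ for a curve and for its normalization.

\subsection{Curves on a very general surface}

Let $U$ be a Zariski open subset of a vector space $V$, and let $\cX\to U$ be a smooth projective family of surfaces. Let $G$ be a connected algebraic group acting compatibly on $\cX$ and $U$. The next lemma is the usual starting point, see \cite{Vo}, \cite{CRi}.

\begin{lem}\label{normal}
Let $C$ be a curve on a very general fibre $X$. Either $2g-2\geq K_X\cdot C$, or there are a line bundle $\cN$ on $C$ and a nonzero morphism
\[
\lambda:T_\cX|_C\longrightarrow\cN
\]
which vanishes on the vector fields coming from $\Lie G$, such that
\begin{equation}\label{eq:normal}
2g-2\geq K_X\cdot C+\deg\cN.
\end{equation}
\end{lem}

\begin{proof}
Fix a genus and a Hilbert polynomial. The curves in the fibres with these invariants form a $G$-invariant constructible subset of the relative Hilbert scheme. Let $S$ be an irreducible component of its closure. It is $G$-invariant because $G$ is connected, and $K_X\cdot C$ is constant on it. There are countably many such $S$, so we may assume that $C$ belongs to one which dominates $U$.

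For any curve in a fibre, let $\cN$ be the quotient of $T_X|_C/T_C$ by its torsion. It satisfies \eqref{eq:normal}. If $\dim S>\dim U$, a general curve of $S$ moves in its fibre. Its bundle $\cN$ then has a nonzero section, and the first alternative holds for all the curves of $S$ with the given genus.

Suppose that $\dim S=\dim U$, and let $\cD\subset\cX$ be the divisor swept out by the curves of $S$. It is $G$-invariant. Choose a dense open subset $S^\circ$, \'etale over $U$, on which the normalizations form a smooth family $\cC$ and no curve lies in the singular locus of $\cD$. The complement $S\setminus S^\circ$ does not dominate $U$, so we may assume that $C$ belongs to $S^\circ$. The cokernel of $T_\cC|_C\to T_\cX|_C$ is then $T_X|_C/T_C$, and this defines $\lambda$. At a general point of $C$ the kernel of $\lambda$ is the tangent space of $\cD$, which contains the vectors coming from $\Lie G$.
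\end{proof}

Our task is therefore to prove $\deg\cN\geq-\frac12K_X\cdot C$. In doing so we may pull $\lambda$ back to a finite cover of $C$, since this multiplies all degrees by the same number.

\subsection{Families of lines}

Let $S^d$ be the space of forms of degree $d$ on $\bP^r$. Let $x:C\to\bP^r$ be a nonconstant morphism, and put
\[
e=\deg x^*\cO(1),\qquad M_d=\ker\bigl(S^d\otimes\cO_C\to x^*\cO(d)\bigr).
\]
The bundle $M_1$ has rank $r$ and degree $-e$.

\begin{defn}
A \emph{family of lines through $x$} is a rank two quotient bundle $\cE$ of $S^1\otimes\cO_C$ through which $S^1\otimes\cO_C\to x^*\cO(1)$ factors. A \emph{point} of the family is a quotient line bundle $y$ of $\cE$. We write
\[
\sigma=\deg\cE,\qquad e_y=\deg y,\qquad \Lambda_y=\ker(\cE\to y).
\]
\end{defn}

Thus each point of $C$ determines a line $\ell\subset\bP^r$, and the fibre of $\cE$ is the space of linear forms on $\ell$. We have $\sigma>0$ unless $\ell$ is constant. The map $x$ is itself a point of the family, and $\deg\Lambda_y=\sigma-e_y$. If $y\neq y'$ are two points, the map $\Lambda_y\to y'$ is nonzero, so that
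\begin{equation}\label{eq:two}
e_y+e_{y'}\geq\sigma.
\end{equation}

\begin{lem}\label{lines}
Let $\lambda:\bigoplus_jM_{d_j}\to\cN$ be a nonzero morphism to a line bundle. Then $\deg\cN\geq-e$. If $\deg\cN<-e/2$, there is a family of lines through $x$ such that $\lambda$ kills the forms vanishing on $\ell$. In that case $\lambda$ induces a nonzero morphism
\[
\mu:\Lambda_x\otimes\bigoplus_j\Sym^{d_j-1}\cE\longrightarrow\cN .
\]
\end{lem}

\begin{proof}
Put $A=\bigoplus_jS^{d_j-1}$. Multiplication $M_1\otimes A\to\bigoplus_jM_{d_j}$ is surjective. Hence $\lambda$ gives a morphism $M_1\to\cN\otimes A^*$ of rank $\rho\geq1$. Its kernel $\cK$ is a subbundle of a trivial bundle, so $\deg\cK\leq0$ and $\deg(M_1/\cK)\geq-e$. A general projection embeds $M_1/\cK$ in $\cN^{\oplus\rho}$. Therefore
\[
\rho\deg\cN\geq-e.
\]
If $\deg\cN<-e/2$, then $\rho=1$, and $\cE=(S^1\otimes\cO_C)/\cK$ is a family of lines through $x$. The forms of degree $d$ vanishing on $\ell$ make up $\cK\cdot S^{d-1}$, and the quotient of $M_d$ by this subbundle is $\Lambda_x\otimes\Sym^{d-1}\cE$.
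\end{proof}

\subsection{Double covers}\label{double}

Let $W$ be $\bP^2$ or $\bF_N$, and let $L$ be a line bundle on $W$. Put $V=H^0(W,2L)$ and let $U$ be the set of $f\in V$ whose zero divisor $B$ is smooth. The family $\cX$ is defined by $z^2=f$, where $z$ is the tautological section on the total space of $L$. We have $K_X=K_W+L$, pulled back to $X$.

We take for $G$ the identity component of the group of automorphisms of the pair $(W,L)$. It contains the homotheties $(z,f)\mapsto(cz,c^2f)$. It is transitive on $W$, or on $W\setminus\Delta$ if $W=\bF_N$ with $N>0$.

If $C$ is the ramification curve over a component $B_0$ of $B$, adjunction gives
\begin{equation}\label{eq:ram}
2g-2=K_X\cdot C+\tfrac12B_0^2.
\end{equation}
Assume now that $C$ lies neither over $B$ nor over $\Delta$, and that we are in the second case of Lemma~\ref{normal}. Let $x:C\to W$ be the induced map.

The kernel of $T_\cX|_C\to x^*T_W$ consists of the pairs $(h,\zeta)$, with $h\in V\otimes\cO_C$ and $\zeta\in x^*L$, such that $h(x)=2z\zeta$. We identify it with
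\[
\cV=\{h\in V\otimes\cO_C:\ h(x)\text{ is divisible by }z\}.
\]
At a general point of $C$, the sheaf $\cV$ and $\Lie G$ span $T_\cX$. So the restriction $\lambda:\cV\to\cN$ is nonzero. The homotheties give
\begin{equation}\label{eq:euler}
\lambda(f)=0.
\end{equation}
Since $f(x)\neq0$ generically, $\lambda$ is already nonzero on the subsheaf defined by $h(x)=0$.

Let $p:P\to C$ be a $\bP^1$-bundle with a section $\Sigma$, and let $\psi:P\to W$ be a morphism which restricts to $x$ on $\Sigma$. Denote by $E$ the image of $V\otimes\cO_C$ in $p_*\psi^*(2L)$. Suppose that $\lambda$ kills the kernel of $V\otimes\cO_C\to E$. Then $\lambda$ descends to the subsheaf of $E$ formed by the sections whose restriction to $\Sigma$ is divisible by $z$. This subsheaf is generically equal to $E$.

Let $Y$ be a section of $P$ contained in $\psi^*B$, with equation $s_Y$. The deformations of $f$ which move this branch point and fix the others form the sheaf
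\[
E_Y=(f/s_Y)\cdot p_*\cO_P(Y)\subset p_*\psi^*(2L).
\]

\begin{lem}\label{root}
If $E_Y\subset E$ and $\lambda$ is generically nonzero on $E_Y$, then
\[
\deg\cN\geq Y^2-\tfrac12\,Y\cdot\Sigma.
\]
\end{lem}

\begin{proof}
Let $R$ be the divisor of $z$ on $C$ and let $D=Y|_\Sigma$. Since $\psi^*B|_\Sigma=2R$, we have $0\leq D\leq2R$. Put $D'=\lfloor D/2\rfloor$. On $\Sigma$, a section of $E_Y(-D')$ vanishes along
\[
2R-D+D'=2R-\lceil D/2\rceil\geq R .
\]
So $\lambda$ is regular on $E_Y(-D')$. In the exact sequence
\[
0\to\cO_C\to p_*\cO_P(Y)\to\cO_Y(Y)\to0,
\]
the subsheaf $\cO_C$ corresponds to the multiples of $f$. By \eqref{eq:euler}, $\lambda$ induces a nonzero morphism $\cO_Y(Y)(-D')\to\cN$. The source has degree at least $Y^2-\frac12Y\cdot\Sigma$.
\end{proof}

\section{Canonical degree}

Theorem~\ref{main} follows from three inequalities, one for each kind of surface.

\subsection{Covers of the plane}

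Let $X\to\bP^2$ be a very general double cover branched along a curve $B$ of degree $2k\geq8$. If $H$ is the pull-back of a line, then $K_X=(k-3)H$.

\begin{thm}\label{plane}
Every curve $C\subset X$ which does not lie over a line satisfies
\[
2g-2\geq\left(k-\tfrac72\right)H\cdot C.
\]
\end{thm}

\begin{proof}
By \eqref{eq:ram} and Lemma~\ref{normal}, we may assume that we are in the situation of \S\ref{double}. We must show that $\deg\cN\geq-e/2$, where $e=H\cdot C$. Apply Lemma~\ref{lines} to the restriction of $\lambda$ to $M_{2k}$. We may assume that there is a family of lines $\cE$ through $x$ such that $\lambda$ kills the forms vanishing on $\ell$. The lines are not constant, since $C$ does not lie over a line. Hence $\sigma>0$.

After a finite cover of $C$, the intersection points of $\ell$ with $B$ are points of the family. The curve $B$ has finitely many flexes and bitangents. So a general line $\ell$ of the family is either transverse to $B$, or simply tangent at one point and transverse elsewhere. On such a line, the forms of degree $2k$ modulo $f$ are identified with
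\[
\bigoplus_{y\in\ell\cap B}\cO_{\ell\cap B,y},
\]
where each summand has length $1$ or $2$. By \eqref{eq:euler} we can write $\lambda=\sum_y\lambda_y$ accordingly.

We claim that at least two of the $\lambda_y$ are nonzero. Let $t$ be a linear form vanishing at $x$ and not on $\ell$, and let $v\in\bC^3$. The element $t\,\partial_v$ of $\mathfrak{gl}_3$ fixes $x$ and the fibre of $L$ over $x$. Therefore
\[
\lambda(t\,\partial_vf)=0.
\]
The form $t$ is invertible at each $y\in\ell\cap B$, because $x\notin B$. Moreover the $\partial_vf$ span $\cO_{\ell\cap B,y}$. Indeed one of them is nonzero at $y$, as $B$ is smooth. If $\ell$ is tangent at $y$, a derivative along $\ell$ vanishes there to order exactly one. Hence $\lambda=\lambda_y$ would force $\lambda=0$, and the claim follows.

By \eqref{eq:two}, there is a point $y$ with $\lambda_y\neq0$ and $e_y\geq\sigma/2$. It is not a point of tangency. Otherwise $\ell$ would be the image of $y$ under the Gauss map of $B$, and we would have $\sigma=(2k-1)e_y$.

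Now let $P=\bP(\cE)$, and let $Y$ and $\Sigma$ be the sections defined by $y$ and $x$. Here $E=\Sym^{2k}\cE$ contains $E_Y$. Since $y$ is a simple root and $\lambda_y\neq0$, the morphism $\lambda$ is nonzero on $E_Y$. We have
\[
Y^2=2e_y-\sigma,\qquad Y\cdot\Sigma=e+e_y-\sigma.
\]
Lemma~\ref{root} gives $\deg\cN\geq\frac12(3e_y-\sigma-e)\geq-e/2$.
\end{proof}

A general plane curve has no special tangent lines other than ordinary flexes and bitangents. So the inverse image of any line is irreducible, with $H\cdot C=2$. Its genus is $k-3$ for a bitangent and at least $k-2$ otherwise. For $k=5$, all these curves satisfy \eqref{eq:main}. For $k=4$, they do so except over the bitangents, of which there are $1320$ by Pl\"ucker's formula. The other curves satisfy \eqref{eq:main} by Theorem~\ref{plane}, because $k-\frac72\geq\frac12(k-3)$. This proves cases (2) and (3) of Theorem~\ref{main}.

\subsection{Covers of Hirzebruch surfaces}

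Let $X\to\bF_N$ be a very general member of a family of type (4). Then $L=3T+aF$ and
\[
K_X=T+(N+a-2)F,\qquad N+a\geq2.
\]
If $a\geq0$, the branch curve is irreducible and we put $B_0=B$. If $2a=-N<0$, then $B$ is the disjoint union of $\Delta$ and an irreducible curve $B_0\in|5T|$. In both cases $V$ is identified with $H^0(\bF_N,\cO(B_0))$. The direct image of $\cO(B_0)$ on $\bP^1$ is a sum of line bundles of nonnegative degree.

\begin{thm}\label{hirz}
Let $C\subset X$ be a curve which lies neither over a fibre nor over $\Delta$. Then
\[
2g-2\geq K_X\cdot C-\max\left(F\cdot C,\ \tfrac12\,T\cdot C\right).
\]
\end{thm}

\begin{proof}
Since $B_0^2\geq0$, we may again assume that we are in the situation of \S\ref{double}. Put $\varphi=F\cdot C$ and $P=\bF_N\times_{\bP^1}C$. Let $\psi$ be the first projection and $\Sigma$ the section given by $x$. The sheaf $E$ is the pull-back to $C$ of the direct image of $\cO(B_0)$.

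For $j\geq0$, the kernel of the evaluation map $H^0(\bP^1,\cO(j))\otimes\cO\to\cO(j)$ is $\cO(-1)^{\oplus j}$. So the kernel of $V\otimes\cO_C\to E$ is a sum of line bundles of degree $-\varphi$. It is contained in $\cV$. If $\lambda$ is nonzero on it, then $\deg\cN\geq-\varphi$ and we are done.

Suppose that $\lambda$ kills this kernel. After a finite cover of $C$, the horizontal part of $\psi^*B_0$ is a union of sections $Y$, which are distinct because a general fibre is transverse to $B_0$. The sheaves $E_Y$ are contained in $E$, and by Lagrange interpolation they span it generically. Hence $\lambda$ is nonzero on one of them.

Write $Y\equiv\psi^*T+\beta\Phi$, where $\Phi$ is a fibre of $P\to C$. As $(\psi^*T)^2=N\varphi$, we have $\beta=\psi^*(T-NF)\cdot Y$. This number is nonnegative, because $Y$ maps onto $B_0$ and $(T-NF)\cdot B_0\geq0$. Moreover
\[
Y^2=N\varphi+2\beta,\qquad Y\cdot\Sigma=T\cdot C+\beta.
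\]
Lemma~\ref{root} gives
\[
\deg\cN\geq N\varphi+\tfrac32\beta-\tfrac12\,T\cdot C\geq-\tfrac12\,T\cdot C.\qedhere
\]
\end{proof}

Let us deduce case (4) of Theorem~\ref{main}. Take $C$ as in Theorem~\ref{hirz}. We have $T\cdot C\leq K_X\cdot C$. Since $C$ does not lie over $\Delta$, we also have $T\cdot C\geq N\,F\cdot C$, and so
\[
K_X\cdot C\geq(2N+a-2)\,F\cdot C.
\]
If $2N+a\geq4$, the maximum in Theorem~\ref{hirz} is thus at most $\frac12K_X\cdot C$. If $(N,a)=(0,3)$, then $K_X=T+F$ and the two rulings play the same role. We choose the ruling for which $F\cdot C\leq T\cdot C$, and reach the same conclusion unless $C$ lies over one of its fibres. This proves \eqref{eq:main} for the curves which are neither in a fibre of a genus $2$ pencil nor over $\Delta$.

The system $|B_0|$ cuts a complete linear system on every fibre. Binary forms with a triple root or two double roots have codimension $2$. Hence every fibre of the ruling is transverse to $B$ or has a single simple tangency with it. Its inverse image is a smooth curve of genus $2$, or an irreducible curve of geometric genus $1$ with one node. The smooth ones have canonical degree $2$ and satisfy \eqref{eq:main}. This completes case (4).

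\subsection{Quintic surfaces and complete intersections}

Let $X\subset\bP^r$ be a very general complete intersection surface with equations $Q_j$ of degrees $d_j\geq2$. Assume that $K_X=\cO(k)$ with $k\geq1$.

\begin{thm}\label{quintic}
Every curve $C\subset X$ satisfies $2g-2\geq(k-1)\deg C$. If $k=1$ or $r=3$, then
\[
2g-2\geq\left(k-\tfrac12\right)\deg C.
\]
\end{thm}

The first inequality is that of Clemens and Ein, and gives \eqref{eq:main} for $k\geq2$. The second one gives \eqref{eq:main} for $k=1$. So Theorem~\ref{quintic} implies Theorem~\ref{ci} and case (1) of Theorem~\ref{main}. We need the following dimension counts.

\begin{lem}\label{contact}
The surface $X$ contains no line. If $r=3$ and $X=\{Q=0\}$, only finitely many pointed lines $(y,\ell)$ satisfy one of these conditions:
\begin{enumerate}
\item $Q|_\ell$ vanishes to order at least $5$ at $y$;
\item $Q|_\ell$ vanishes to order at least $4$ at $y$, and the forms $\partial_vQ|_\ell$, for $v\in\bC^4$, do not span the space of $1$-jets at $y$.
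\end{enumerate}
\end{lem}

\begin{proof}
Lines depend on $2r-2$ parameters, and containing a given line imposes $\sum(d_j+1)\geq2r$ conditions.

Pointed lines in $\bP^3$ depend on $5$ parameters. So it suffices to see that (1) and (2) have codimension $5$ for fixed $(y,\ell)$. This is clear for (1). For (2), take coordinates with $\ell=\{z_2=z_3=0\}$. The order of vanishing imposes four linear conditions on $Q|_\ell$. The $1$-jets at $y$ of $\partial Q/\partial z_2$ and $\partial Q/\partial z_3$ along $\ell$ are given by four other coefficients of $Q$. Their linear dependence is a fifth condition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{quintic}]
We apply Lemma~\ref{normal} with $V=\bigoplus S^{d_j}$ and $G=GL_{r+1}$, and may assume that its second alternative holds. Let $x:C\to\bP^r$ be the natural map, so that $e=\deg C$. The kernel of $T_\cX|_C\to x^*T_{\bP^r}$ is $\bigoplus M_{d_j}$. As $G$ is transitive on $\bP^r$, the morphism $\lambda$ is nonzero on this kernel. Lemma~\ref{lines} gives $\deg\cN\geq-e$, which is the first inequality.

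Assume now that $k=1$ or $r=3$. We have to show that $\deg\cN\geq-e/2$. Since $\sum(d_j-1)=k+3$, either $r=3$ or all the $d_j$ are at most $4$. In both cases
\begin{equation}\label{eq:deg}
d_l\leq2d_j+1\qquad\text{for all }j,l.
\end{equation}
By Lemma~\ref{lines} we may assume that there are a family of lines $\cE$ through $x$ and a nonzero morphism
\[
\mu:\Lambda_x\otimes\bigoplus_j\Sym^{d_j-1}\cE\longrightarrow\cN.
\]
The lines are not constant, because $C$ is not a line.

The equations of $X$ enter in two ways. First, $Q_l$ vanishes at $x$, so its restriction to $\ell$ is a section $q_l$ of $\Lambda_x\otimes\Sym^{d_l-1}\cE$. At least one $q_l$ is nonzero, by Lemma~\ref{contact}. Second, if $t$ is a linear form vanishing at $x$, the element $t\,\partial_v$ of $\Lie G$ fixes $x$. Therefore
\begin{equation}\label{eq:jac}
\mu\bigl(t\otimes(\partial_vQ_j|_\ell)_j\bigr)=0\qquad\text{for all }t\in\Lambda_x,\ v\in\bC^{r+1}.
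\end{equation}

\emph{The semistable case.} If $\cE$ is semistable, then $\Lambda_x\otimes\Sym^{d-1}\cE$ is semistable of slope $\frac12(d+1)\sigma-e$. Since $\mu\neq0$ and some $q_l\neq0$, there are $j$ and $l$ with
\[
\deg\cN\geq\tfrac12(d_j+1)\sigma-e,\qquad e\leq\tfrac12(d_l+1)\sigma.
\]
By \eqref{eq:deg} we get $e\leq(d_j+1)\sigma$, and so $\deg\cN\geq-e/2$.

\emph{The unstable case.} Let $y$ be the destabilizing quotient of $\cE$. Put $\alpha=e_y$ and $\beta=\deg\Lambda_y$. Then $\alpha+\beta=\sigma$ and $0\leq\alpha<\beta$, since $\cE$ is globally generated. Filter $\Lambda_x\otimes\Sym^{d-1}\cE$ by the subbundles
\[
\Lambda_x\otimes\Lambda_y^{\otimes i}\otimes\Sym^{d-1-i}\cE,\qquad0\leq i\leq d-1.
\]
The $i$-th graded piece is a line bundle of degree
\[
(i+1)\beta+(d-i)\alpha-e.
\]

Let $i$ be the largest index such that $\mu$ is nonzero on the $i$-th subbundle of some summand $j$. Then $\mu$ induces a nonzero morphism on the corresponding graded piece, whence
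\begin{equation}\label{eq:i}
\deg\cN\geq(i+1)\beta+(d_j-i)\alpha-e.
\end{equation}
If $y=x$, then $\alpha=e$ and \eqref{eq:i} gives $\deg\cN\geq0$. So assume that $y\neq x$.

Let $m$ be the least order of vanishing at $y$ of the forms $Q_l|_\ell$, on a general line of the family. Choose $l$ realizing it. Then $m\leq d_l-1$, and $q_l$ gives a nonzero section of the $m$-th graded piece. Hence
\begin{equation}\label{eq:m}
e\leq(m+1)\beta+(d_l-m)\alpha.
\end{equation}

We claim that
\[
m\leq2i+1.
\]
There is nothing to prove if $m\leq1$. If $m\geq2$, all the $Q_l$ vanish at $y$, so $y$ lies on $X$. If we had $i=0$, then $\mu$ would be a nontrivial combination of the evaluations at $y$. By \eqref{eq:jac}, the differentials of the $Q_j$ would be linearly dependent at $y$, contradicting the smoothness of $X$. Thus $i\geq1$, which proves the claim for $m\leq3$.

If $m\geq4$, then $d_l\geq5$, so $r=3$. Since the lines move, Lemma~\ref{contact} shows that $m=4$ and that the $\partial_vQ|_\ell$ span the $1$-jets at $y$. By \eqref{eq:jac}, $\mu$ cannot factor through these jets. Thus $i\geq2$, and the claim is proved.

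Combining \eqref{eq:i} and \eqref{eq:m}, we obtain
\[
2\deg\cN+e\geq(2i+1-m)\beta+(2d_j-d_l-2i+m)\alpha.
\]
The coefficient of $\beta$ is nonnegative by the claim, and $\beta>\alpha\geq0$. So the right-hand side is at least $(2d_j-d_l+1)\alpha$, which is nonnegative by \eqref{eq:deg}.
\end{proof}

The proof of Theorems~\ref{main} and~\ref{ci} is complete.

\begin{rem}
On a very general quintic every curve belongs to some $|mH|$, where $H$ is a plane section, by the Noether--Lefschetz theorem. Theorem~\ref{quintic} then reads $g\geq1+\frac54m$. We recover Xu's bound $g\geq3$, and we see that every curve of genus $3$ is a plane section.
\end{rem}

\section{Analytic hyperbolicity}

We use the following result.

\begin{thm}[Guo--Hou--Xie {\cite[Theorem 1.1]{GHX}}]\label{ghx}
A smooth connected complex projective surface of general type contains only finitely many rational and elliptic curves, and the image of every entire curve lies in one of them.
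\end{thm}

Together with Theorem~\ref{main}, it identifies the entire curves on our surfaces. Compare \cite{ANY} for the algebraic statement, and \cite[Theorem 1.4]{GHX} for quintics.

\begin{cor}
Let $X$ be as in Theorem~\ref{main} or Theorem~\ref{ci}.
\begin{enumerate}
\item If $X$ is a complete intersection or a double plane branched in degree $10$, it is Kobayashi hyperbolic.
\item If $X$ is a double plane branched in degree $8$, the union of its entire curves is the union of the $1320$ elliptic curves over the bitangents.
\item If $X$ is a double cover of $\bF_N$, the union of its entire curves consists of the singular fibres of the genus $2$ pencils and, when $N>0$ and $a\leq2$, of the curves over $\Delta$.
\end{enumerate}
\end{cor}

\begin{proof}
A curve outside the list of Theorem~\ref{main} has positive canonical degree, so \eqref{eq:main} gives $g\geq2$. The inverse image of $\Delta$ is a smooth curve of genus $a-1$ if $a\geq1$. It consists of rational curves if $a\leq0$. We conclude by Theorem~\ref{ghx} and, for (1), by Brody's theorem.
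\end{proof}

\section{Extremal curves}

The coefficient $4$ in Theorem~\ref{main} is attained by curves of genus $2$ and canonical degree $4$.

\begin{example}
On a double plane branched in degree $10$, the curve over a bitangent is a double cover of $\bP^1$ with six branch points. It has genus $2$ and $K_X\cdot C=2H\cdot C=4$.
\end{example}

\begin{example}
Let $(N,a)=(0,4)$, so that $K_X=T+2F$. A line in $|T|$ meets $B$ in eight points. If it is simply tangent to $B$ at one of them, the curve above it has genus $2$ and $K_X\cdot C=4$.
\end{example}

\begin{example}
Consider the triples formed by a smooth conic $\Gamma$, five distinct points on it, and a curve $B$ of degree $2k\geq8$ tangent to $\Gamma$ at these points. They depend on as many parameters as $B$. For a general triple, $B$ is smooth, the five tangencies are simple and the other intersections are transverse.

A first-order deformation of such a triple with $B$ fixed gives a section of the normal bundle $\cO_{\bP^1}(4)$ of $\Gamma$ vanishing at the five points. This section is zero, so the deformation is trivial. Hence a general $B$ belongs to such a triple.

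The curve over $\Gamma$ has $4k-10$ branch points. It satisfies $2g-2=4k-14$ and $H\cdot C=4$. Thus Theorem~\ref{plane} is sharp for every $k$. For $k=4$ we obtain a curve of genus $2$ and canonical degree $4$.
\end{example}

We do not know whether the bound is sharp for quintics. A tritangent plane section has genus $3$ and degree $5$. So the infimum of $(2g-2)/\deg C$ on a very general quintic lies between $1/2$ and $4/5$.

\begin{problem}
Is this infimum equal to $4/5$?
\end{problem}

\begin{problem}
Prove Conjecture~\ref{Vojta} for every Horikawa surface.
\end{problem}

\begin{thebibliography}{99}

\bibitem{ANY} A.~Aravena, J.~Negrete, W.~Yeong, \emph{Pseudo-hyperbolicity of Horikawa surfaces}, arXiv:2608.08276.

\bibitem{ACG} P.~Autissier, A.~Chambert-Loir, C.~Gasbarri, \emph{On the canonical degrees of curves in varieties of general type}, Geom. Funct. Anal. 22 (2012), 1051--1061.

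\bibitem{Bog} F.~Bogomolov, \emph{Families of curves on a surface of general type}, Dokl. Akad. Nauk SSSR 236 (1977), 1041--1044.

\bibitem{Chen} X.~Chen, \emph{On algebraic hyperbolicity of log varieties}, Commun. Contemp. Math. 6 (2004), 513--559.

\bibitem{CRo} C.~Ciliberto, X.~Roulleau, \emph{On finiteness of curves with high canonical degree on a surface}, Geom. Dedicata 183 (2016), 33--42.

\bibitem{Cl} H.~Clemens, \emph{Curves on generic hypersurfaces}, Ann. Sci. \'Ecole Norm. Sup. 19 (1986), 629--636.

\bibitem{ClR} H.~Clemens, Z.~Ran, \emph{Twisted genus bounds for subvarieties of generic hypersurfaces}, Amer. J. Math. 126 (2004), 89--120.

\bibitem{CRi} I.~Coskun, E.~Riedl, \emph{Algebraic hyperbolicity of the very general quintic surface in $\bP^3$}, Adv. Math. 350 (2019), 1314--1323.

\bibitem{Ein} L.~Ein, \emph{Subvarieties of generic complete intersections}, Invent. Math. 94 (1988), 163--169.

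\bibitem{GG} M.~Green, P.~Griffiths, \emph{Two applications of algebraic geometry to entire holomorphic mappings}, The Chern Symposium 1979, Springer, 1980, 41--74.

\bibitem{GHX} B.~Guo, L.~Hou, S.-Y.~Xie, \emph{Entire curves on surfaces of log general type}, arXiv:2612.24584.

\bibitem{Hor} E.~Horikawa, \emph{Algebraic surfaces of general type with small $c_1^2$, I}, Ann. of Math. 104 (1976), 357--387.

\bibitem{Lang} S.~Lang, \emph{Hyperbolic and Diophantine analysis}, Bull. Amer. Math. Soc. 14 (1986), 159--205.

\bibitem{McQ} M.~McQuillan, \emph{Diophantine approximations and foliations}, Publ. Math. IH\'ES 87 (1998), 121--174.

\bibitem{Mi} Y.~Miyaoka, \emph{The orbibundle Miyaoka--Yau--Sakai inequality and an effective Bogomolov--McQuillan theorem}, Publ. Res. Inst. Math. Sci. 44 (2008), 403--417.

\bibitem{OAI} OpenAI, \emph{Vojta's conjecture and strong Bombieri--Lang}, preprint, December 2026.

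\bibitem{RR} X.~Roulleau, E.~Rousseau, \emph{On the hyperbolicity of surfaces of general type with small $c_1^2$}, J. London Math. Soc. 87 (2013), 453--477.

\bibitem{Vo} C.~Voisin, \emph{On a conjecture of Clemens on rational curves on hypersurfaces}, J. Differential Geom. 44 (1996), 200--213; correction, 49 (1998), 601--611.

\bibitem{Xu} G.~Xu, \emph{Subvarieties of general hypersurfaces in projective space}, J. Differential Geom. 39 (1994), 139--172.

\end{thebibliography}

\end{document}
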